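\documentclass[11pt,reqno]{amsart}
\usepackage[body={6.5in,9in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C^n}
\newcommand{\B}{\mathbb B_n}
\newcommand{\Sp}{\mathbb S_n}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A^p_s}

\begin{document}

\title[Short proofs for Toeplitz algebras]{Short proofs for Toeplitz algebras\\ over Fock and Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, for all $1<p<\infty$, of the two main theorems of Wu and Zhao \cite{WZ}. On the $p$-Fock space, the Toeplitz operators with symbols in a translation invariant closed subalgebra of $\BUC(\C)$ are dense in the algebra they generate, and invariant ideals of symbols give ideals of operators. We deduce this from an exact product formula that only has to be checked on characters. On the $p$-Bergman space, the Toeplitz operators with symbols in $\BUC(\B)$ are dense in the Toeplitz algebra and in the weakly localized operators. We deduce this from the identity theorem, applied to one operator-valued function on the unit disk. The second argument also shows that the Fock space theorem has an exact analogue on the unit ball.
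\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{Intro}
We first fix the spaces and the operators. Throughout, $1<p<\infty$, $\frac1p+\frac1q=1$, $t>0$ and $w\cdot\overline z=\sum_j w_j\overline{z_j}$. Write $dV$ for Lebesgue measure on $\C$ and put
$$d\mu_t(z)=(\pi t)^{-n}e^{-|z|^2/t}\,dV(z).$$
The entire functions in $L^p(d\mu_{2t/p})$ form the $p$-Fock space $F^p_t$. The pairing $\langle f,g\rangle_t=\int f\overline g\,d\mu_t$ identifies its dual with $F^q_t$. A symbol $a\in L^\infty(\C)$ determines the Toeplitz operator
$$T_af(z)=\int_{\C}a(w)f(w)e^{z\cdot\overline w/t}\,d\mu_t(w),\qquad f\in F^p_t.$$

On the unit ball $\B\subset\C$, write $dv$ for normalized volume. The holomorphic functions in $L^p(dv)$ form the $p$-Bergman space $L^p_a$, and the pairing $\langle f,g\rangle=\int f\overline g\,dv$ identifies its dual with $L^q_a$. Here the reproducing kernel and the Toeplitz operators are
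$$K_z(w)=(1-w\cdot\overline z)^{-n-1},\qquad T_af(z)=\int_{\B}a(w)f(w)\overline{K_z(w)}\,dv(w).$$
In both settings $\|T_a\|\lesssim\|a\|_\infty$, and for $g$ in the dual space we have, respectively,
\begin{equation}\label{form}
\langle T_af,g\rangle_t=\int_{\C}af\overline g\,d\mu_t,\qquad \langle T_af,g\rangle=\int_{\B}af\overline g\,dv.
\end{equation}
These standard facts express the $L^p$-boundedness of the Fock and Bergman projections; see \cite{JPR,Zhu}.

For a set $\cJ$ of symbols on $\C$, let $\cT_{lin}(\cJ)$ be the closed linear span of $\{T_a:a\in\cJ\}$, and let $\cT(\cJ)$ be the closed algebra generated by this set, with no identity adjoined. On the ball we write $\cT^b_{lin}(\cI)$ and $\cT^b(\cI)$. The bounded uniformly continuous functions are denoted by $\BUC(\C)$ for the Euclidean metric and by $\BUC(\B)$ for the Bergman metric. Let $\varphi_u$ be the standard involutive automorphism of $\B$ exchanging $0$ and $u$. As in \cite{WZ}, a subspace of $\BUC(\C)$ or of $\BUC(\B)$ is \emph{translation invariant} if it is preserved by all the maps
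$$(\alpha_za)(u)=a(u+z)\quad(z\in\C),\qquad\text{respectively}\qquad(\tau_za)(u)=a(\varphi_u(z))\quad(z\in\B).$$

In 2015, Xia \cite{Xia} proved for $p=2$ that the Toeplitz operators with bounded symbols are dense in the algebra they generate. He worked with the weakly localized operators of Isralowitz, Mitkovski and Wick \cite{IMW}. In 2020, Fulsche \cite{F20} extended the Fock space result to all $p$ by means of Werner's correspondence theory \cite{Werner}, and proved $\cT(\cJ)=\cT_{lin}(\cJ)$ for translation and reflection invariant $C^*$-algebras $\cJ\subset\BUC(\C)$. Wu and Zhao then removed the reflection invariance and the self-adjointness \cite[Theorem 2.1]{WZ}, and extended Xia's theorem to $L^p_a$ \cite[Theorem 4.9]{WZ}. Later, Dewage and Mitkovski \cite{DM} simplified the Bergman space proof for $p=2$ and bounded symbols by integrating over the automorphism group; see \cite{Dewage} for bounded symmetric domains. Most recently, Fulsche \cite{F26} proved the converse of the Fock space theorem on $F^2_t$, quoting \cite{WZ} for the direct implication.

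This paper reproves both theorems of Wu and Zhao in full. On the Fock space, the shortest earlier route known to us combines the correspondence theorem \cite{F20,F24} with the formula for the Berezin transform of $T_aT_b$ in \cite[(2.1)]{F26}. That route needs convolutions of functions with operators, the injectivity of the Berezin transform and Wiener's approximation theorem. We use none of these, and no localization. We show that after an arbitrarily small perturbation of $a$ and $b$, the product $T_aT_b$ is \emph{equal} to a Toeplitz operator whose symbol is an integral of the products $(\alpha_ua)(\alpha_wb)$.

On the Bergman space we keep the truncation of the kernel used in \cite{Xia,WZ}, and the group integral used in \cite{DM}. The difficulty is to approximate the truncated operator by Toeplitz operators. For this, \cite{WZ} uses iterated kernel estimates, separated sets, a partition of unity and an induction on derivatives of kernels. The Hilbert space proof in \cite{DM} uses the Schur orthogonality relations, a Young inequality for operators and the density of Toeplitz operators in the trace class. Here the step is done with H\"older's inequality and the identity theorem in one variable.

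Section \ref{Fock} proves the Fock space theorem (Theorem \ref{fock}). Section \ref{Means} shows that a weakly localized operator on $L^p_a$ lies in the closed span of the Toeplitz operators whose symbols are the spherical means of its Berezin transform (Theorem \ref{means}). Section \ref{Bergman} derives the Bergman space theorem (Theorem \ref{bergman}). It ends with the equality $\cT^b(\cI)=\cT^b_{lin}(\cI)$ for every translation invariant closed subalgebra $\cI\subset\BUC(\B)$ (Corollary \ref{general}), which appears to be new. No result of \cite{WZ} is used in the proofs.

Below, $T^*$ is the adjoint for the pairings above, and $f\otimes g$ is the operator $h\mapsto\langle h,g\rangle f$. We write $A\lesssim B$ if $A\leqslant CB$ for a constant $C$, and $A\asymp B$ if also $B\lesssim A$.

\section{Toeplitz products on the $p$-Fock space}\label{Fock}
The goal of this section is the following result, which is \cite[Theorem 2.1]{WZ}.

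\begin{thm}\label{fock}
On $F^p_t$, every translation invariant closed subalgebra $\cJ$ of $\BUC(\C)$ satisfies
$$\cT(\cJ)=\cT_{lin}(\cJ).$$
For every translation invariant closed ideal $\cJ_1$ of $\cJ$, the algebra $\cT(\cJ_1)$ is a two-sided ideal of $\cT(\cJ)$.
\end{thm}

There are two steps.
\begin{itemize}
\item[(1)] We multiply two Toeplitz operators whose symbols are characters (Lemma \ref{characters}).
\item[(2)] After a frequency cutoff, we extend this rule to all bounded symbols (Proposition \ref{product}).
\end{itemize}

The characters of $\C$ are the functions
$$e_\xi(z)=e^{(z\cdot\overline\xi-\xi\cdot\overline z)/t},\qquad \xi\in\C,$$
and we normalize the Fourier transform by $\widehat\rho(\xi)=\int\rho\,e_\xi\,dV$. The first step is a form of the Weyl relations, familiar from Berger and Coburn \cite{BC86}.

\begin{lem}\label{characters}
For $\xi,\eta\in\C$ we have $T_{e_\xi}T_{e_\eta}=e^{\eta\cdot\overline\xi/t}\,T_{e_{\xi+\eta}}$.
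\end{lem}
\begin{proof}
The reproducing formula $h(z)=\int h(w)e^{z\cdot\overline w/t}d\mu_t(w)$ holds for every entire $h$ for which the integral converges absolutely: substitute $w=z+u$ and use the mean value property. Hence, for $f\in F^p_t$,
$$T_{e_\xi}f(z)=\int_{\C}e^{w\cdot\overline\xi/t}f(w)\,e^{(z-\xi)\cdot\overline w/t}\,d\mu_t(w)=e^{(z-\xi)\cdot\overline\xi/t}f(z-\xi).$$
Applying this twice gives
\[T_{e_\xi}T_{e_\eta}f(z)=e^{(z-\xi)\cdot\overline\xi/t}\,e^{(z-\xi-\eta)\cdot\overline\eta/t}f(z-\xi-\eta)=e^{\eta\cdot\overline\xi/t}\,T_{e_{\xi+\eta}}f(z).\qedhere\]
\end{proof}

The factor $e^{\eta\cdot\overline\xi/t}$ is unbounded, but after a cutoff it is the Fourier transform of an integrable function. This gives an integral version of the composition formulas of Coburn \cite{Coburn} and Bauer \cite{Bauer}. Frequency cutoffs of symbols were also used by Wu and Zheng \cite{WuZheng}, to decompose a single Toeplitz operator.

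\begin{prop}\label{product}
Let $\rho$ be a Schwartz function on $\C$ such that $\widehat\rho$ has compact support. There is $\kappa\in L^1(\C\times\C)$ such that
\begin{equation}\label{exact}
T_{Sa}T_{Sb}=T_{B(a,b)}\qquad\text{for all }a,b\in L^\infty(\C),
\end{equation}
where
\begin{align*}
Sa(z)&=\int_{\C}\rho(u)\,a(z+u)\,dV(u),\\
B(a,b)(z)&=\int_{\C}\int_{\C}\kappa(u,w)\,a(z+u)\,b(z+w)\,dV(u)\,dV(w).
\end{align*}
\end{prop}
\begin{proof}
The function $m(\xi,\eta)=\widehat\rho(\xi)\widehat\rho(\eta)e^{\eta\cdot\overline\xi/t}$ is smooth and compactly supported. By Fourier inversion there is a Schwartz function $\kappa$ with
$$\int_{\C}\int_{\C}\kappa(u,w)e_\xi(u)e_\eta(w)\,dV(u)\,dV(w)=m(\xi,\eta).$$
Then $Se_\xi=\widehat\rho(\xi)e_\xi$ and $B(e_\xi,e_\eta)=m(\xi,\eta)e_{\xi+\eta}$. So \eqref{exact} holds for characters, by Lemma \ref{characters}.

For $h\in L^1(\C)$, Fubini's theorem gives
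$$\int_{\C}B(a,b)\,h\,dV=\int_{\C}\int_{\C}a(u)b(w)\Big[\int_{\C}\kappa(u-z,w-z)h(z)\,dV(z)\Big]dV(u)\,dV(w),$$
and the bracket belongs to $L^1(\C\times\C)$. Thus $B$ is weak-$*$ continuous in each variable separately. In the same way, $S$ is weak-$*$ continuous. By \eqref{form}, the map $a\mapsto T_a$ is continuous from the weak-$*$ topology to the weak operator topology, since $f\overline g\in L^1(d\mu_t)$ for $f\in F^p_t$ and $g\in F^q_t$.

Both sides of \eqref{exact} are therefore bilinear and separately continuous for these topologies. The characters span a weak-$*$ dense subspace of $L^\infty(\C)$, because the Fourier transform is injective on $L^1(\C)$. So \eqref{exact} extends first to all $a$, with $b$ a character, and then to all $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fock}]
Fix $\rho$ as above with $\int\rho\,dV=1$. Let $S_\varepsilon$ and $B_\varepsilon$ be the maps that Proposition \ref{product} attaches to $\varepsilon^{-2n}\rho(\cdot/\varepsilon)$. For every $a\in\BUC(\C)$ we have $S_\varepsilon a\to a$ uniformly as $\varepsilon\to0$.

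Let $a,b\in\cJ$, with at least one of them in $\cJ_1$. Then $(u,w)\mapsto(\alpha_ua)(\alpha_wb)$ is a bounded continuous map into the Banach space $\cJ_1$. Its integral $B_\varepsilon(a,b)$ against an $L^1$ function also lies in $\cJ_1$. Hence, with limits in the operator norm,
$$T_aT_b=\lim_{\varepsilon\to0}T_{S_\varepsilon a}T_{S_\varepsilon b}=\lim_{\varepsilon\to0}T_{B_\varepsilon(a,b)}\in\cT_{lin}(\cJ_1).$$
The case $\cJ_1=\cJ$ shows that $\cT_{lin}(\cJ)$ is an algebra, so it equals $\cT(\cJ)$. The general case shows that $\cT_{lin}(\cJ_1)$ is a two-sided ideal of this algebra. In particular it is an algebra itself, and equals $\cT(\cJ_1)$.
\end{proof}

\section{Spherical means on the $p$-Bergman space}\label{Means}
This section contains the approximation theorem behind the results on the ball. We start with notation. Put
$$\delta(z)=(1-|z|^2)^{n+1},\qquad d\lambda=\frac{dv}{\delta},\qquad k_z=\delta(z)^{1/2}K_z,\qquad P_z=k_z\otimes k_z.$$
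With this notation, \eqref{form} says that $T_a=\int a(u)P_u\,d\lambda(u)$ in the weak sense. The Berezin transform of a bounded operator $T$ on $L^p_a$ is $\widetilde T(z)=\langle Tk_z,k_z\rangle$. The Bergman metric is $\beta(z,w)=\tanh^{-1}|\varphi_z(w)|$. With $d\sigma$ the normalized measure on the unit sphere $\Sp$, the \emph{spherical means} of a continuous function $a$ are
$$M_ra(u)=\int_{\Sp}a(\varphi_u(r\xi))\,d\sigma(\xi),\qquad 0\leqslant r<1.$$

Let $G$ be the automorphism group of $\B$, and let $J\gamma$ be the complex Jacobian determinant of $\gamma\in G$. We use the following facts from \cite[Section 2.2 and Proposition 1.4.10]{Rudin}. Each $\gamma\in G$ is uniquely of the form $\varphi_u\circ U$ with $u\in\B$ and $U$ unitary, it preserves $\beta$ and $\lambda$, and
\begin{equation}\label{basic}
1-|\varphi_u(z)|^2=\frac{(1-|u|^2)(1-|z|^2)}{|1-z\cdot\overline u|^2},\qquad |J\gamma(z)|^2=\frac{\delta(\gamma z)}{\delta(z)},\qquad \|K_z\|_p\lesssim\delta(z)^{-1/q}.
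\end{equation}

If $dU$ is the normalized Haar measure of the unitary group, then $d\gamma=d\lambda(u)\,dU$ is a left Haar measure on $G$. It is also right invariant, because the modular function equals $1$ on involutions and on compact subgroups. Replacing $\gamma$ by $\gamma\circ\varphi_z$ and then writing $\gamma=\varphi_u\circ U$, we obtain
\begin{equation}\label{haar}
\int_GH(\gamma z,\gamma w)\,d\gamma=\int_{\B}\int_{\Sp}H\big(u,\varphi_u(r\xi)\big)\,d\sigma(\xi)\,d\lambda(u),\qquad r=|\varphi_z(w)|.
\end{equation}
This holds for continuous $H$ whenever $H\geqslant0$ or one side converges absolutely. In particular, $\int_Gh(\gamma z)\,d\gamma=\int_{\B}h\,d\lambda$ for continuous $h\geqslant 0$ and every $z$.

The next class of operators is due to Isralowitz, Mitkovski and Wick \cite{IMW}. From now on, $s$ is any fixed number with $0<s<\min\{p,q\}$.

\begin{defi}\label{local}
For $R\geqslant0$ and $c>0$, put
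$$E_R(T,c)=\sup_{z\in\B}\int_{\beta(z,w)\geqslant R}|\langle TK_z,K_w\rangle|\Big(\frac{1-|z|^2}{1-|w|^2}\Big)^{c}dv(w).$$
A bounded operator $T$ on $L^p_a$ is $s$-weakly localized, written $T\in\cA$, if $E_R(T,s/q)$ and $E_R(T^*,s/p)$ are finite for $R=0$ and tend to $0$ as $R\to\infty$.
\end{defi}

This agrees with \cite[Definition 3.2]{WZ}, because the expression being integrated equals
$$|\langle Tk_z,k_w\rangle|\,\big(\|K_z\|_2/\|K_w\|_2\big)^{1-\frac{2c}{n+1}}\,d\lambda(w).$$

For a bounded operator $T$ on $L^p_a$, the last estimate in \eqref{basic} shows that $\widetilde T$ is bounded. So we may define $\mathcal X(T)$ to be the norm-closed linear span of the Toeplitz operators $T_{M_r\widetilde T}$, $0\leqslant r<1$. Our aim is the following theorem.

\begin{thm}\label{means}
If $T\in\cA$, then $T\in\mathcal X(T)$.
\end{thm}

We shall work with the transported kernels
$$K^\gamma_z=\overline{J\gamma(z)}\,K_{\gamma z},\qquad\gamma\in G,\ z\in\B.$$
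As elements of $L^p_a$ or $L^q_a$, they are continuous in $(\gamma,z)$ and antiholomorphic in $z$. By \eqref{basic},
\begin{equation}\label{diagonal}
K^\gamma_z\otimes K^\gamma_z=\delta(z)^{-1}P_{\gamma z},\qquad\langle TK^\gamma_z,K^\gamma_z\rangle=\delta(z)^{-1}\widetilde T(\gamma z).
\end{equation}

\begin{lem}\label{holder}
For each $r<1$ there is a constant $C$ such that, whenever $|z|,|w|\leqslant r$,
$$\sup_{\gamma\in G}|\langle TK^\gamma_z,K^\gamma_w\rangle|\leqslant C\|T\|\qquad\text{and}\qquad\int_G|\langle f,K^\gamma_z\rangle\langle K^\gamma_w,g\rangle|\,d\gamma\leqslant C\|f\|_p\|g\|_q$$
for all bounded operators $T$ on $L^p_a$, all $f\in L^p_a$ and all $g\in L^q_a$.
\end{lem}
\begin{proof}
By \eqref{basic}, we have $|J\gamma(z)|^2\asymp\delta(\gamma z)\asymp\delta(\gamma0)$, uniformly for $\gamma\in G$ and $|z|\leqslant r$. Hence
$$|J\gamma(z)J\gamma(w)|\asymp\delta(\gamma z)^{1/q}\delta(\gamma w)^{1/p}\asymp\delta(\gamma z)^{1/p}\delta(\gamma w)^{1/q}.$$
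The first assertion follows, since $\|K_{\gamma z}\|_p\|K_{\gamma w}\|_q\lesssim\delta(\gamma z)^{-1/q}\delta(\gamma w)^{-1/p}$. By H\"older's inequality and \eqref{haar}, the integral in the second assertion is at most a constant times
\[\Big(\int_G|f(\gamma z)|^p\delta(\gamma z)\,d\gamma\Big)^{1/p}\Big(\int_G|g(\gamma w)|^q\delta(\gamma w)\,d\gamma\Big)^{1/q}=\|f\|_p\|g\|_q.\qedhere\]
\end{proof}

The next proposition is the key step. It concerns the part of $T$ that connects points at a fixed distance from each other. Like the polarization in \cite[Proposition 4.1]{WZ}, it exploits the analyticity of the kernels. The new point is that a single function of one variable takes these parts of $T$ as values on the real axis and Toeplitz operators as values on the imaginary axis, up to scalar factors.

\begin{prop}\label{key}
Let $T$ be any bounded operator on $L^p_a$. The weak integrals
$$Q_r=\int_{\B}\int_{\Sp}P_{\varphi_u(r\xi)}\,T\,P_u\,d\sigma(\xi)\,d\lambda(u),\qquad0\leqslant r<1,$$
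belong to $\mathcal X(T)$ and depend norm-continuously on $r$.
\end{prop}
\begin{proof}
Identify a point $\zeta$ of the unit disk with $(\zeta,0,\dots,0)\in\B$, and consider the weak integral
$$N(\zeta)=\int_G\big\langle TK^\gamma_{-\overline\zeta},K^\gamma_\zeta\big\rangle\;K^\gamma_{\overline\zeta}\otimes K^\gamma_{-\zeta}\;d\gamma.$$
That is, for $f\in L^p_a$ and $g\in L^q_a$,
$$\langle N(\zeta)f,g\rangle=\int_G\big\langle TK^\gamma_{-\overline\zeta},K^\gamma_\zeta\big\rangle\,\big\langle f,K^\gamma_{-\zeta}\big\rangle\,\big\langle K^\gamma_{\overline\zeta},g\big\rangle\,d\gamma.$$
By Lemma \ref{holder}, this converges absolutely and defines a bounded operator, with $\|N(\zeta)\|$ locally bounded. Each of the three factors is holomorphic in $\zeta$. The integrals over an exhausting sequence of compact subsets of $G$ are thus holomorphic, and by the same lemma they are locally uniformly bounded. By Montel's theorem, their limit $\langle N(\zeta)f,g\rangle$ is holomorphic. An operator function that is holomorphic in this weak sense is holomorphic in norm \cite[Theorem III.3.12]{Kato}.

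We evaluate $N$ on the two axes by \eqref{diagonal} and \eqref{haar}, with
$$r=|\varphi_{-\zeta}(\zeta)|=\frac{2|\zeta|}{1+|\zeta|^2}.$$
If $\zeta$ is purely imaginary, then $\overline\zeta=-\zeta$, and
\begin{equation}\label{imaginary}
\delta(\zeta)^2N(\zeta)=\int_G\widetilde T(\gamma\zeta)\,P_{\gamma(-\zeta)}\,d\gamma=\int_{\B}M_r\widetilde T(u)\,P_u\,d\lambda(u)=T_{M_r\widetilde T}.
\end{equation}
If $\zeta$ is real, then the integrand of $N(\zeta)$ is $(K^\gamma_\zeta\otimes K^\gamma_\zeta)\,T\,(K^\gamma_{-\zeta}\otimes K^\gamma_{-\zeta})$, and
\begin{equation}\label{real}
\delta(\zeta)^2N(\zeta)=\int_GP_{\gamma\zeta}\,T\,P_{\gamma(-\zeta)}\,d\gamma=Q_r.
\end{equation}

Let $\Lambda$ be a bounded linear functional on the space of bounded operators that vanishes on $\mathcal X(T)$. By \eqref{imaginary}, the holomorphic function $\Lambda\circ N$ vanishes on the imaginary diameter, hence on the whole disk. By the Hahn--Banach theorem, $N(\zeta)\in\mathcal X(T)$ for every $\zeta$. Both assertions now follow from \eqref{real}, since $\zeta\mapsto2\zeta/(1+\zeta^2)$ is a homeomorphism of $[0,1)$.
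\end{proof}

It remains to integrate over $r$. The error is controlled by the Schur test, as in \cite[Theorem 3.3]{WZ}; we give the argument in full.

\begin{proof}[Proof of Theorem \ref{means}]
Let $f\in L^p_a$ and $g\in L^q_a$, and put
$$\Phi(z,w)=f(z)\,\langle TK_z,K_w\rangle\,\overline{g(w)},\qquad h(z,w)=\Big(\frac{1-|z|^2}{1-|w|^2}\Big)^{\frac s{pq}}.$$
Apply H\"older's inequality to $|f(z)|h$ and $|g(w)|/h$, with the measure $|\langle TK_z,K_w\rangle|\,dv(z)\,dv(w)$. For $R\geqslant0$ this gives
\begin{equation}\label{schur}
\iint_{\beta(z,w)\geqslant R}|\Phi|\,dv\,dv\leqslant E_R(T,s/q)^{1/p}\,E_R(T^*,s/p)^{1/q}\,\|f\|_p\|g\|_q.
\end{equation}
The case $R=0$ shows that $\Phi$ is integrable. Since $Tf(w)=\langle f,T^*K_w\rangle=\int f(z)\langle TK_z,K_w\rangle\,dv(z)$, the integral of $\Phi$ over $\B\times\B$ is $\langle Tf,g\rangle$.

By Proposition \ref{key}, the Riemann integral
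$$A_R=\int_0^{\tanh R}Q_r\,\frac{2n\,r^{2n-1}}{(1-r^2)^{n+1}}\,dr$$
belongs to $\mathcal X(T)$. Polar coordinates and the invariance of $\lambda$ give
$$\langle A_Rf,g\rangle=\iint_{\beta(z,w)<R}\langle P_wTP_zf,g\rangle\,d\lambda(w)\,d\lambda(z)=\iint_{\beta(z,w)<R}\Phi\,dv\,dv.$$
So $|\langle(T-A_R)f,g\rangle|$ is at most the right side of \eqref{schur}. Hence $\|T-A_R\|\to0$ as $R\to\infty$, and $T\in\mathcal X(T)$.
\end{proof}

\section{Toeplitz algebras on the $p$-Bergman space}\label{Bergman}
We now apply Theorem \ref{means} to Toeplitz algebras. Like the earlier proofs, we use the following property of weakly localized operators \cite[Propositions 2.2 and 2.3]{IMW}:
\begin{equation}\label{imw}
\cA\text{ is an algebra, and it contains }T_a\text{ for every }a\in L^\infty(\B).
\end{equation}
First we check that the symbols produced by Theorem \ref{means} are uniformly continuous.

\begin{lem}\label{buc}
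If $T$ is bounded on $L^p_a$ and $0\leqslant r<1$, then $M_r\widetilde T\in\BUC(\B)$.
\end{lem}
\begin{proof}
The functions $(z,w)\mapsto\langle TK^\gamma_{\overline z},K^\gamma_w\rangle$, $\gamma\in G$, are holomorphic, and they are uniformly bounded on compact sets by Lemma \ref{holder}. By Cauchy's estimates and \eqref{diagonal}, the family $\{\widetilde T\circ\gamma:\gamma\in G\}$ is equicontinuous on compact sets.

The unitary invariance of $\sigma$ gives $M_r\widetilde T(\gamma0)=\int_{\Sp}\widetilde T(\gamma(r\xi))\,d\sigma(\xi)$ for every $\gamma\in G$. Therefore
$$M_r\widetilde T(\varphi_u(z))-M_r\widetilde T(u)=\int_{\Sp}\Big[(\widetilde T\circ\varphi_u)(\varphi_z(r\xi))-(\widetilde T\circ\varphi_u)(-r\xi)\Big]d\sigma(\xi).$$
As $z\to0$, we have $\varphi_z(r\xi)\to-r\xi$ uniformly in $\xi$, so the right side tends to $0$ uniformly in $u$. Since $\beta(u,\varphi_u(z))=\beta(0,z)$, this is the required uniform continuity.
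\end{proof}

Let $C_0(\B)$ denote the continuous functions on $\B$ that tend to $0$ at the boundary, and let $\mathcal K$ denote the compact operators on $L^p_a$. The next result is \cite[Theorem 4.9]{WZ}. For its second part we follow the classical duality argument; compare \cite{BC94}.

\begin{thm}\label{bergman}
The following equalities hold on $L^p_a$, where $\mathrm{clos}$ denotes norm closure:
\begin{gather*}
\cT^b_{lin}[\BUC(\B)]=\cT^b[\BUC(\B)]=\mathrm{clos}(\cA),\\
\cT^b_{lin}[C_0(\B)]=\cT^b[C_0(\B)]=\mathcal K.
\end{gather*}
\end{thm}
\begin{proof}
We have
$$\cT^b_{lin}[\BUC(\B)]\subset\cT^b[\BUC(\B)]\subset\mathrm{clos}(\cA)\subset\cT^b_{lin}[\BUC(\B)].$$
The second inclusion follows from \eqref{imw}, and the third from Theorem \ref{means} and Lemma \ref{buc}. This proves the first line.

If $a$ is continuous with compact support, then $T_a=\int a(u)P_u\,d\lambda(u)$ converges in norm, so $T_a$ is compact. Hence $\cT^b_{lin}[C_0(\B)]\subset\cT^b[C_0(\B)]\subset\mathcal K$. Letting $a\,d\lambda$ concentrate at a point $z$, we also see that $P_z\in\cT^b_{lin}[C_0(\B)]$.

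Let $\Lambda$ be a bounded linear functional on $\mathcal K$ that vanishes on $\cT^b_{lin}[C_0(\B)]$. The function $\Lambda(K_z\otimes K_w)$ is holomorphic in $(\overline z,w)$ and vanishes for $z=w$. So all its Taylor coefficients at the origin are zero, and it vanishes identically. By duality, the kernels span dense subspaces of $L^p_a$ and $L^q_a$, so $\Lambda$ vanishes on all finite rank operators. These are dense in $\mathcal K$, because $L^p_a$ is complemented in $L^p(dv)$ and therefore has the approximation property. Thus $\Lambda=0$, and the Hahn--Banach theorem gives the second line.
\end{proof}

\noindent\textbf{Remark.} For a general translation invariant closed subalgebra $\cI\subset\BUC(\B)$, Wu and Zhao obtain the inclusion $\cT^b(\cI)\subset\cT^b_{lin}(\cI')$, where $\cI'$ is an auxiliary space built from bump functions on separated sets \cite[Proposition 4.8]{WZ}. Spherical means do not lead out of $\cI$, so Theorem \ref{means} allows us to use $\cI$ itself. The result is the analogue of Theorem \ref{fock} on the ball.

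\begin{cor}\label{general}
On $L^p_a$, every translation invariant closed subalgebra $\cI$ of $\BUC(\B)$ satisfies
$$\cT^b(\cI)=\cT^b_{lin}(\cI).$$
For every translation invariant closed ideal $\cI_1$ of $\cI$, the algebra $\cT^b(\cI_1)$ is a two-sided ideal of $\cT^b(\cI)$.
\end{cor}
\begin{proof}
For $a\in\BUC(\B)$, the map $z\mapsto\tau_za$ is bounded and continuous in the supremum norm, since $\beta(\varphi_u(z),\varphi_u(w))=\beta(z,w)$.

Let $a,b\in\cI$, with at least one of them in $\cI_1$, and put $T=T_aT_b$. The function $\widetilde T$ does not depend on $p$, so we compute it in $L^2_a$. There the unitary involution $f\mapsto(f\circ\varphi_u)k_u$ sends $1$ to $k_u$ and conjugates $T_a$ to $T_{a\circ\varphi_u}$. Hence $\widetilde T(u)=\langle T_{a\circ\varphi_u}T_{b\circ\varphi_u}1,1\rangle$, which gives the counterpart of \cite[(2.1)]{F26}:
$$\widetilde T=\int_{\B}\int_{\B}K_w(z)\,(\tau_za)(\tau_wb)\,dv(w)\,dv(z).$$
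The kernel $K_w(z)$ is integrable on $\B\times\B$, because $\|K_w\|_1\lesssim\log\frac2{1-|w|^2}$ by \cite[Proposition 1.4.10]{Rudin}. So the integral converges in the Banach space $\cI_1$, and $\widetilde T\in\cI_1$. Likewise,
$$M_r\widetilde T=\int_{\Sp}\tau_{r\xi}\widetilde T\,d\sigma(\xi)\in\cI_1,\qquad 0\leqslant r<1.$$
By \eqref{imw} and Theorem \ref{means}, it follows that $T_aT_b\in\cT^b_{lin}(\cI_1)$. Both assertions follow from this exactly as at the end of the proof of Theorem \ref{fock}.
\end{proof}

\end{document}
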